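\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,fullpage,ytableau}
\usepackage[hidelinks]{hyperref}
\ytableausetup{smalltableaux,centertableaux}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\en}{en}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\uu}{\mathfrak u}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qu}{\mathbb H}
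\newcommand{\Nt}{\mathcal N_\theta}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ko}{\mathsf K}
\newcommand{\mo}{\mathsf m}
\newcommand{\bt}{\mathbf t}

\title{Graded multiplicities for classical symmetric pairs and for tempered representations of $\GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frohmader wrote the graded multiplicity of a $K$-type in the coordinate ring of the $K$-nilpotent cone as a sum over tableaux for $\GL(n,\R)$, $\GL(n,\C)$ and $\GL(n,\Qu)$. We give such a formula for every classical and every Hermitian symmetric pair, with no stable range. We show that for every real form these multiplicities compute the Hodge filtration on the tempered spherical principal series. For the general linear groups we then remove the spherical hypothesis, and give a positive formula for the Hodge $K$-character of every irreducible tempered representation with real infinitesimal character. For $\GL(n,\R)$ the coefficients are the one-dimensional sums of type $D_N^{(1)}$. On the principal series they come from an explicit statistic on orthogonal tableaux that extends Frohmader's.
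\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Kostant--Rallis setting}
Let $G_\R$ be a real form of a complex reductive group $G$, with Cartan involution $\theta$. Put $K=G^\theta$ and write $\g=\kk\oplus\p$. Let $M$ be the centralizer in $K$ of a Cartan subspace of $\p$, and let $\Nt$ be the variety of nilpotent elements of $\p$. We assume that $G$ is connected, except that full orthogonal groups are allowed in Section~\ref{sec:classical}.

\begin{thm}[\cite{KR}]\label{thm:KR}
The invariants of the identity component of $K$ in $\C[\p]$ form a polynomial ring, over which $\C[\p]$ is free. Its homogeneous generators generate the ideal of $\Nt$. If $G$ is connected, they are $K$-invariant and $\C[\Nt]\cong\Ind_M^K1$.
\end{thm}

Let $\pi^\nu$ be the irreducible representation with label $\nu\in\widehat K$, and $\chi^\nu$ its character. For a graded $K$-module $V$ put $\mult_q(\pi^\nu,V)=\sum_j\mult(\pi^\nu,V_j)q^j$. The problem is to find a positive combinatorial formula for
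\[
m^\nu(q)=\mult_q(\pi^\nu,\C[\Nt]).
\]
For complex groups these are Kostant's generalized exponents. Tableau formulas are due to Lascoux and Sch\"utzenberger \cite{LS} in type $A$, Lecouvey and Lenart \cite{LL} in type $C$, and Jang and Kwon \cite{JK} in types $B$ and $D$. Frohmader \cite[Theorem 6.1]{Fr} treated $\GL(n,\R)$, $\GL(n,\C)$ and $\GL(n,\Qu)$; see \cite{FW} for a recent application. For the five other classical families, formulas are known in a stable range \cite{HTW,FH} and in special cases such as those of \cite{WW}. Our first result needs no such restriction.

\begin{thm}[Theorem~\ref{thm:classical} below]\label{thm:A}
For every classical symmetric pair and every Hermitian symmetric pair,
\[
m^\nu(q)=\sum_Tq^{d(T)}.
\]
Here $T$ runs over an explicit set of tableaux, pairs of tableaux or crystal elements of shape $\nu$, and $d(T)$ is an explicit function of the weights and crystal string lengths of $T$.
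\end{thm}

\subsection{Motivation from real groups}
Call a representation \emph{tempiric} if it is irreducible and tempered with real infinitesimal character. Each $\mu\in\widehat K$ is the lowest $K$-type of exactly one tempiric representation $V(\mu)$, and every tempiric representation arises once in this way \cite{Vo2}. The module $V(\mu)$ carries a Hodge filtration, which we shift to begin in degree $0$. The coefficients of its \emph{Hodge $K$-character} are
\[
h^{\nu,\mu}(q)=\mult_q(\pi^\nu,\gr V(\mu)).
\]
Davis and Vilonen \cite{DV3} proved that the Hodge filtration detects unitarity, and tempiric representations are the base case of their argument. For split groups one has $h^{\nu,0}=m^\nu$, by a result of Schmid and Vilonen that is proved in \cite{DV2,DV3}.

Besides the remaining classical pairs, Frohmader \cite[Sections 1.4 and 2.4]{Fr} raises two problems. One is to find a Hodge interpretation for nonsplit groups. The other is to extend his statistic to the principal series $I(\delta)$ induced from an arbitrary $\delta\in\widehat M$ with continuous parameter $0$. We solve the first in general.

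\begin{thm}[Theorem~\ref{thm:spherical} below]\label{thm:B}
For every real form $G_\R$ we have $\gr I(0)\cong\C[\Nt]$. Hence $h^{\nu,0}(q)=m^\nu(q)$.
\end{thm}

For the second, we determine $h^{\nu,\mu}$ for all $\mu$, and not only for principal series. In the case of $\GL(n,\C)$ it is a Kostka--Foulkes polynomial. Our main result treats the other two groups.

\begin{thm}[Theorem~\ref{thm:tempered} below]\label{thm:C}
Let $G_\R=\GL(n,\R)$ or $\GL(n,\Qu)$, and let $\mu,\nu\in\widehat K$. Then
\[
h^{\nu,\mu}(q)=\sum_bq^{\en(b)}.
\]
The sum is over the classical highest-weight elements of weight $\tilde\nu$ in an explicit tensor product $B(\mu)$ of column Kirillov--Reshetikhin crystals, of type $D_N^{(1)}$ or $C_N^{(1)}$ respectively, and $\en$ is the energy.
\end{thm}

For principal series these elements are in bijection with Frohmader's tableaux, which answers his question. For $\GL(n,\R)$ the answer is elementary.

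\begin{thm}[Theorem~\ref{thm:principal} below]\label{thm:D}
For $\GL(n,\R)$ and every $\delta\in\widehat M$,
\[
\mult_q(\pi^\nu,\gr I(\delta))=\sum_{T\in(\cT^\nu_{\Or_n})_\delta}q^{D(T)},\qquad
D(T)=\sum_{1\le i<j\le n}\Big\lfloor\tfrac12\beta_i(s_{i+1}\cdots s_{j-1}T)\Big\rfloor .
\]
Here $\beta_i$ and $s_i$ are computed by the signature rule. For $\delta=0$, $D(T)$ is Frohmader's $d(T)$.
\end{thm}

\subsection{Related work}
Theorem~\ref{thm:A} develops the method of \cite{LL,Fr} and uses the branching rules of \cite{Fr}. Theorem~\ref{thm:B} and our starting formula for $h^{\nu,\mu}$ rest on the description of tempered Hodge modules in \cite{DV2}. The reduction to split Levi subgroups is also discussed in \cite{MB}.

Theorem~\ref{thm:C} is a real analogue of the identity between charge and energy \cite{NY}, which has versions in other types \cite{CKL,GILL}. The idea of proving such identities from Mimachi's dual Cauchy formula is due to Gerber, Ion, Lecouvey and Lenart \cite{GILL}. They identify the one-dimensional sums of type $C_N^{(1)}$ with unequal-parameter Kostka--Foulkes polynomials, so for $\GL(n,\Qu)$ only the link with Hodge filtrations is new. They leave types $B_N^{(1)}$ and $D_N^{(1)}$ open. Theorem~\ref{thm:C} supplies the duality in type $D_N^{(1)}$. It uses both components of $\Or_n$, each of which contributes its own Koornwinder specialization.

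We do not obtain a positive formula for the non-Hermitian exceptional pairs, nor for nonspherical representations of groups other than $\GL(n)$.

\subsection{Outline}
Section~\ref{sec:prelim} recalls tableaux and branching rules, and Section~\ref{sec:classical} proves Theorem~\ref{thm:A}. Section~\ref{sec:hodge} proves Theorem~\ref{thm:B} and writes $h^{\nu,\mu}$ as an integral. Section~\ref{sec:koorn} contains the facts about orthogonal polynomials that evaluate this integral. Theorems~\ref{thm:C} and~\ref{thm:D} are proved in Section~\ref{sec:tempered}.

\section{Tableaux and branching rules}\label{sec:prelim}

\subsection{Parameterization of representations}
For a partition $\lambda$ let $\lambda'$ be its conjugate and $\ell(\lambda)$ its length. Put $c_i(\lambda)=\lambda_i-\lambda_{i+1}$, so that $|\lambda|=\sum_i ic_i(\lambda)$. The set $\widehat{\Or}_k$ consists of the partitions $\nu$ with $\nu_1'+\nu_2'\le k$. Tensoring with $\det$ replaces $\nu$ by the partition $\bar\nu$ whose first column has length $k-\nu'_1$ and whose other columns are unchanged. For even $k$, the set $\widehat{\Sp}_k$ consists of the partitions with $\ell(\nu)\le k/2$. All these representations are self-dual.

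\subsection{The signature rule}
Let $T$ be a semistandard tableau with entries in $\{1,\dots,k\}$, and let $w_i(T)$ be the number of entries equal to $i$. Read the columns of $T$ from left to right, each from bottom to top. (Row reading gives the same operators.) Record $-$ for each $i$ and $+$ for each $i+1$, and cancel adjacent pairs $+-$ until a word $-^{\varphi_i(T)}+^{\varepsilon_i(T)}$ is left. The operator $f_i$ changes the entry at the last surviving $-$ to $i+1$, and $e_i$ changes the entry at the first surviving $+$ to $i$. We have $\varepsilon_i-\varphi_i=w_{i+1}-w_i$. Set $\varphi_0=0$ and $\varepsilon_0=w_1$, and define
\[
\beta_i(T)=\varepsilon_i(T)+(\varphi_i(T)\bmod 2)\qquad(0\le i<k).
\]
For $1\le i<k$ define
\[
s_iT=\begin{cases}
T&\text{if $\beta_i(T)$ is even},\\
e_iT&\text{if $\beta_i(T)$ is odd and $\varphi_i(T)$ is even},\\
f_iT&\text{if $\beta_i(T)$ is odd and $\varphi_i(T)$ is odd}.
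\end{cases}
\]
The function $\beta_i$, and the choice between $e_i$ and $f_i$, come from Watanabe's AI-crystals \cite{Wa}.

We use the tableaux of \cite{CEFW,Fr}. An \emph{$\Or_k$-tableau} has at most $i$ entries $\le i$ in its first two columns, for every $i$. Its \emph{$M$-weight} is $(w_i\bmod2)_i$. An \emph{$\Sp_k$-tableau} has at most $i$ entries $\le2i$ in its first column, for every $i$. It is a \emph{ballot tableau} if every $\varepsilon_{2i-1}$ vanishes, and its $M$-weight is then $(w_{2i-1}-w_{2i})_i$. We write $(\cT^\nu_K)_\delta$ for the set of $\Or_k$-tableaux, or of $\Sp_k$-ballot tableaux, of shape $\nu$ and $M$-weight $\delta$.

\subsection{Branching rules}
The following theorem builds on \cite{Kw,LL,JK}.

\begin{thm}[{\cite[Theorem 5.6 and Section 4.6]{Fr}}]\label{thm:branch}
Let $H=\Or_k$ or $\Sp_k$, and let $\ell(\lambda)\le k$. The multiplicity of $\pi_H^\nu$ in $\pi^\lambda_{\GL_k}$ is the number of $H$-tableaux $T$ of shape $\nu$ for which $\kappa=\lambda-(w_k(T),\dots,w_1(T))$ is a partition with even rows (for $\Or_k$) or even columns (for $\Sp_k$), and $c_i(\kappa)\ge\varphi_{k-i}(T)$ for all $i<k$.
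\end{thm}

We restate this one column length at a time. Let $\mathcal L^\nu_{\Or_k}$ be the set of all $\Or_k$-tableaux of shape $\nu$. Let $\mathcal L^\nu_{\Sp_k}$ be the set of $\Sp_k$-tableaux of shape $\nu$ with $\varphi_i=0$ for all odd $i$. For $1\le i\le k$ define
\[
\begin{array}{lll}
\Or_k:& c_i(T)=\beta_{k-i}(T),& A_i(T)=c_i(T)+2\Z_{\ge0};\\[4pt]
\Sp_k:& c_i(T)=\varepsilon_{k-i}(T),& A_i(T)=\{c_i(T)\}\ \ (i\text{ odd}),\qquad A_i(T)=c_i(T)+\Z_{\ge0}\ \ (i\text{ even}).
\end{array}
\]
For $i>k$ put $c_i(T)=0$ and $A_i(T)=\{0\}$.

\begin{cor}\label{cor:branch}
$\mult(\pi^\nu_H,\pi^\lambda_{\GL_k})=\#\{T\in\mathcal L^\nu_H: c_i(\lambda)\in A_i(T)\text{ for all }i\}$.
\end{cor}

\begin{proof}
For $1\le i\le k$ we have $c_i(\lambda)=c_i(\kappa)+\varepsilon_{k-i}(T)-\varphi_{k-i}(T)$. For $\Or_k$, the number $c_i(\kappa)$ may be any even integer $\ge\varphi_{k-i}(T)$. For $\Sp_k$ it may be any integer $\ge\varphi_{k-i}(T)$ when $i$ is even. When $i$ is odd it must be $0$, which forces $\varphi_{k-i}(T)=0$.
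\end{proof}

\section{Graded multiplicities for classical and Hermitian pairs}\label{sec:classical}

Recall the structure of an irreducible Hermitian pair. The group $K$ is connected and $\p=\p^+\oplus\p^-$, with $\p^-$ dual to $\p^+$. By Schmid's theorem \cite{Sc} there are linearly independent dominant weights $\Gamma_1,\dots,\Gamma_r$ such that
\begin{equation}\label{eq:schmid}
S(\p^+)=\bigoplus_{a\in\Z_{\ge0}^r}\pi^{\sum_ja_j\Gamma_j},\qquad\text{with the summand $a$ in degree }\textstyle\sum_jja_j.
\end{equation}
Write $\gamma_j=(1^j)$. Then $\Gamma_j$ equals $(\gamma_j,\gamma_j^*)$ for $(\GL_{p+n},\GL_p\times\GL_n)$, equals $2\gamma_j$ for $(\Sp_{2n},\GL_n)$, and equals $\gamma_{2j}$ for $(\SO_{2n},\GL_n)$. In the other cases the $\pi^{\Gamma_j}$ restrict to $[\kk,\kk]$ as follows: vector and trivial for $\SO_{n+2}$; half-spin and vector for $E_6$; $\mathbf{27}$, $\mathbf{27}^*$ and trivial for $E_7$. In every case,
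\begin{equation}\label{eq:disjoint}
\text{for each simple coroot $h_i$ of $K$ there is at most one $j$ with }\Gamma_j(h_i)\neq0 .
\end{equation}
Let $\mathcal B^\nu$ be the crystal of $\pi^\nu$. Call $b\in\mathcal B^\nu$ \emph{admissible} if $\wt(b)=\sum_jk_j(b)\Gamma_j$ with all $k_j(b)\in\Z$, and if $\varepsilon_i(b)=0$ whenever $h_i$ is killed by every $\Gamma_j$. For such $b$ put
\[
a_j(b)=\max\Big(\{0,-k_j(b)\}\cup\big\{\lceil\varepsilon_i(b)/\Gamma_j(h_i)\rceil:\Gamma_j(h_i)\ne0\big\}\Big).
\]

\begin{thm}\label{thm:classical}~
\begin{enumerate}
\item For the pairs below, with $p\le n$, we have $m^\nu(q)=\sum q^{d}$. In rows 1--4 the sum is over the $T\in\mathcal L^\nu_K$ that satisfy the condition. In rows 5--6, where $K=H\times H'$ and $\nu=(\nu^1,\nu^2)$, it is over the pairs $(T,T')\in\mathcal L^{\nu^1}_H\times\mathcal L^{\nu^2}_{H'}$ that satisfy it. We write $c_i=c_i(T)$ and $c_i'=c_i(T')$.
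\begin{center}\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{c|l|l|l}
&$(G,K)$&condition&$d$\\\hline
1&$(\GL_n,\Or_n)$&all $c_i$ even&$\frac12\sum ic_i$\\
2&$(\GL_{2n},\Sp_{2n})$&$c_i=0$ for odd $i$&$\frac12\sum ic_i$\\
3&$(\Or_n^2,\Or_n)$&$c_i=0$ for odd $i$ and for $i=n$&$\frac12\sum ic_i$\\
4&$(\Sp_{2n}^2,\Sp_{2n})$&$c_i$ even for odd $i$&$\sum i\lceil c_i/2\rceil$\\
5&$(\Or_{p+n},\Or_p\times\Or_n)$&$c_i\equiv c_i'\bmod2$; $c_i=c_i'=0$ for $i>\min(p,n-1)$&$\sum i\max(c_i,c_i')$\\
6&$(\Sp_{2p+2n},\Sp_{2p}\times\Sp_{2n})$&$c_i=c_i'$ for odd $i$; $c_i'=0$ for $i>2p$&$\sum i\max(c_i,c_i')$
\end{tabular}
\end{center}
\item For an irreducible Hermitian pair,
\[
m^\nu(q)=\sum_{b\in\mathcal B^\nu\ \mathrm{admissible}}q^{d(b)},\qquad d(b)=\sum_{j=1}^rj\,\big(2a_j(b)+k_j(b)\big).
\]
\end{enumerate}
\end{thm}

These cases and the pair $(\GL_n^2,\GL_n)$, treated in \cite{LS,Fr}, make up the ten classical families. Rows 3 and 4 recover results of \cite{JK,LL}, and rows 1 and 2 are Frohmader's. For instance, the condition in row 1 says that $T$ has $M$-weight $0$. Moreover $\varepsilon_i-\varphi_i=w_{i+1}-w_i$ gives $\sum ic_i=|\nu|+\sum_{i\ge1}(n-i)\cdot2\lceil\varphi_i/2\rceil$, which is twice his statistic.

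\subsection{Examples}
\begin{example}
Take $(\Or_5,\Or_2\times\Or_3)$ and $\nu=((2),(2))$. The $\Or_2$-tableaux $\ytableaushort{22}$ and $\ytableaushort{12}$ have $(c_1,c_2)=(2,0)$ and $(2,1)$. The $\Or_3$-tableaux with $c_3'=0$ are $\ytableaushort{33}$, $\ytableaushort{23}$ and $\ytableaushort{22}$, with $(c_1',c_2')=(2,0)$, $(2,1)$ and $(0,2)$. Three pairs satisfy the parity condition, and $m^\nu=q^2+q^4+q^6$.
\end{example}

\begin{example}
Take $(\Sp_4,\GL_2)$ and $\nu=(2,0)$. The admissible elements are $\ytableaushort{11}$, with $k=(1,0)$ and $a=(0,0)$, and $\ytableaushort{22}$, with $k=(-1,1)$ and $a=(1,0)$. So $m^\nu=q+q^3$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:classical}}
(1) Put $R=\C[\p]$, with two exceptions. In row 3 with $n$ even, and in row 5 with $p=n$, one of the generators in Theorem~\ref{thm:KR} is the Pfaffian or the determinant, which is not $K$-invariant. There we let $R$ be the quotient of $\C[\p]$ by this generator. All other generators are $K$-invariant, so in every case
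\begin{equation}\label{eq:ratio}
m^\nu(q)=\mult_q(\pi^\nu,R)/\mult_q(1,R).
\end{equation}

Let $k$ be the size of the matrices in $K$ in rows 1--4. The space $\p$ is $S^2\C^k$ in rows 1 and 4, $\Lambda^2\C^k$ in rows 2 and 3, and a full matrix space in rows 5 and 6. We use the standard multiplicity-free decompositions of $\C[\p]$ \cite{Ho}. They show that $R$ is the sum of the modules $\pi^\lambda_{\GL_k}$ in degree $|\lambda|/2$ (rows 1--4), or $\pi^\lambda\boxtimes\pi^\lambda$ in degree $|\lambda|$ (rows 5--6). The sum is over all $\lambda$ with $c_i(\lambda)\in\Lambda_i$ for every $i$, where
\begin{itemize}
\item in rows 1 and 4, $\Lambda_i=2\Z_{\ge0}$ for $i\le k$;
\item in rows 2 and 3, $\Lambda_i=\Z_{\ge0}$ for even $i\le 2n$ and even $i<n$ respectively;
\item in rows 5 and 6, $\Lambda_i=\Z_{\ge0}$ for $i\le\min(p,n-1)$ and $i\le2p$ respectively;
\end{itemize}
and $\Lambda_i=\{0\}$ for all other $i$. Here we have used that multiplication by the Pfaffian or determinant adds a column of maximal length to $\lambda$.

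Let $\mathbf T$ stand for $T$ or $(T,T')$. Let $J_i(\mathbf T)$ be $\Lambda_i\cap A_i(T)$ or $\Lambda_i\cap A_i(T)\cap A_i(T')$. Put $z=q^{1/2}$ in rows 1--4 and $z=q$ in rows 5--6. Corollary~\ref{cor:branch} gives
\[
\mult_q(\pi^\nu,R)=\sum_{\mathbf T}\ \prod_{i\ge1}\ \sum_{c\in J_i(\mathbf T)}z^{ic}.
\]
Each set being intersected has the form $a+s\Z_{\ge0}$, where $s\in\{0,1,2\}$ does not depend on $\mathbf T$. A nonempty intersection of such sets is a translate of the intersection of the monoids $s\Z_{\ge0}$. The latter is $J_i(\varnothing)$, the set attached to the empty tableaux. So if every $J_i(\mathbf T)$ is nonempty, $\mathbf T$ contributes $z^{\sum_i i\min J_i(\mathbf T)}\mult_q(1,R)$. Otherwise it contributes $0$. The condition in the table says exactly that every $J_i(\mathbf T)$ is nonempty, and then $z^{\sum_i i\min J_i(\mathbf T)}=q^d$. Now apply \eqref{eq:ratio}.

(2) Equation \eqref{eq:ratio} holds with $R=\C[\p]\cong S(\p^+)\otimes S(\p^+)^*$. Let $\lambda=\sum a'_j\Gamma_j$ and $\kappa=\sum a_j\Gamma_j$ occur in \eqref{eq:schmid}. By the tensor product rule for crystals,
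\[
\mult(\pi^\nu,\pi^\lambda\otimes(\pi^\kappa)^*)=\mult(\pi^\lambda,\pi^\nu\otimes\pi^\kappa)
=\#\{b\in\mathcal B^\nu:\wt(b)=\lambda-\kappa,\ \varepsilon_i(b)\le\kappa(h_i)\text{ for all }i\}.
\]
Only admissible $b$ occur. By \eqref{eq:disjoint}, an admissible $b$ occurs exactly when $a'_j=a_j+k_j(b)$ and $a_j\ge a_j(b)$ for all $j$. The degree is then $\sum_j j(2a_j+k_j(b))$. Hence $b$ contributes $q^{d(b)}\prod_{j=1}^r(1-q^{2j})^{-1}$. Taking $\nu=0$ shows that the product is $\mult_q(1,R)$. \qed

\section{Hodge filtrations on tempered representations}\label{sec:hodge}

\subsection{Tempered Hodge modules}
Let $V$ be tempiric with dominant infinitesimal character $\lambda$. Then $V=\Gamma(X,\cM)$ for an irreducible $\mathcal D_\lambda$-module $\cM$ on the flag variety $X$, and the Hodge filtration is $F_jV=\Gamma(X,F_j\cM)$. We collect the results of Davis and Vilonen that we need.

\begin{thm}\label{thm:DV}
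There are a $\theta$-stable parabolic subalgebra $\mathfrak l\oplus\uu$, whose Levi subgroup $L$ is split modulo center, and a character $\tau$ of $L\cap K$, with the following properties. Let $\bar P$ be the opposite parabolic subgroup, $\varpi:X\to G/\bar P$ the projection, and $S=K/(K\cap\bar P)\subset G/\bar P$.
\begin{enumerate}
\item $F_0\cM$ is the pullback to $\varpi^{-1}(S)$ of the homogeneous line bundle on $S$ with fiber $\tau$. It generates $F_\bullet\cM$ as a filtered $\mathcal D_\lambda$-module, and $F_0V$ contains the lowest $K$-type.
\item $\gr\cM$ has no higher direct images under $\varpi$. Up to a finite equivariant filtration in each degree, $\varpi_*\gr\cM$ is the homogeneous bundle on $S$ with fiber $\tau\otimes S(\uu\cap\p)\otimes\C[\Nt^L]$. Here $\Nt^L$ is the nilpotent cone of $\mathfrak l\cap\p$.
\item $H^i(X,F_j\cM)=0$ for $i>0$.
\item On a maximally split Cartan subalgebra of $\mathfrak l$, the weight $\lambda$ vanishes on the $\p$-part and equals $d\tau+\rho(\uu\cap\kk)-\rho(\uu\cap\p)$ on the $\kk$-part.
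\end{enumerate}
\end{thm}

Parts (1), (2) and (4) are in \cite[Sections 2, 5, 6 and Theorems 3.1, 4.1]{DV2}; our $\tau$ includes the determinant of the normal bundle of $S$. The claim about the lowest $K$-type is \cite[Theorem 4.5]{DV1}. Part (3) is \cite[Theorem 1.3]{DV3}.

The theorem gives a graded form of Blattner's formula. We write $\ch_q$ for the graded character.

\begin{prop}\label{prop:blattner}
With $dg$ the normalized Haar measure on the compact form of $L\cap K$,
\begin{equation}\label{eq:blattner}
\mult_q(\pi^\nu,\gr V)=\int\overline{\chi^\nu(g)}\,\tau(g)\,\frac{\det(1-g\mid\uu\cap\kk)}{\det(1-qg\mid\uu\cap\p)}\,\ch_q\C[\Nt^L](g)\,dg .
\end{equation}
\end{prop}

\begin{proof}
By (2) and (3), $\gr V$ is the Euler characteristic of the graded bundle in (2). The cohomology of a homogeneous bundle on $S$ with fiber $Z$ is computed by Lie algebra cohomology of $\bar\uu\cap\kk$. Hence $\pi^\nu$ occurs in its Euler characteristic with multiplicity
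\[
\sum_i(-1)^i\dim\big(\Lambda^i(\uu\cap\kk)\otimes(\pi^\nu)^*\otimes Z\big)^{L\cap K}.\qedhere
\]
\end{proof}

\subsection{The spherical principal series}
The module $I(0)$ is irreducible \cite{Ko}, so it is the tempiric representation $V(0)$.

\begin{thm}\label{thm:spherical}
For every real form, $\gr I(0)\cong\C[\Nt]$ as graded $K$-modules and as $S(\g)$-modules.
\end{thm}

\begin{proof}
Let $V=I(0)$, let $v$ be its spherical vector, and identify $\g$ with $\g^*$. Both $V$ and $\C[\Nt]$ are isomorphic to $\Ind_M^K1$, which has finite multiplicities.

We first recall why the associated variety of $V$ is all of $\Nt$. Filter $V=U(\g)v$ by the spaces $U_j(\g)v$. Since $U(\g)^K$ acts on $v$ by scalars, the associated graded module is a quotient of $S(\p)$ that is killed by the homogeneous invariants of positive degree. It is therefore a quotient of $\C[\Nt]$, and equals $\C[\Nt]$ by comparison of multiplicities.

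By Theorem~\ref{thm:DV}(1), $v$ is a nonzero invariant section of a homogeneous line bundle on $S$, so it vanishes nowhere. Thus $v$ generates $F_0\cM$, and its symbol $\bar v$ generates $\gr\cM$ over $\mathcal O_{T^*X}$. Let $J\subset S(\g)$ be the annihilator of $\bar v$. The algebra $S(\g)$ acts through the commutative ring $\mathcal O_{T^*X}$, so $J$ kills $\gr\cM$. Hence $J$ kills $\gr V\subset\Gamma(X,\gr\cM)$. The Hodge filtration on $V$ is good, so $J$ vanishes on the associated variety $\Nt$. We obtain graded $K$-maps
\[
\C[\Nt]\twoheadleftarrow S(\g)/J\hookrightarrow\gr V .
\]
The outer terms have the same finite multiplicities, so both maps are isomorphisms.
\end{proof}

\subsection{General linear groups}\label{sec:GLdata}
We make the pair $(L,\tau)$ explicit. For $\GL(n,\C)$ the group $L$ is a torus, and \eqref{eq:blattner} reads
\[
h^{\nu,\mu}(q)=\int\overline{\chi^\nu(x)}\,x^\mu\prod_{i<j}\frac{1-x_i/x_j}{1-qx_i/x_j}\,dx .
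\]
This is the usual formula for the Kostka--Foulkes polynomial. After a determinant twist it is given by charge \cite{LS}.

\begin{lemma}\label{lem:data}~
\begin{enumerate}
\item For $\GL(n,\R)$, let $\mu$ be a partition of length $a\le n/2$. Then $V(\mu)$ has $L\cap K=\SO_2^a\times\Or_{n-2a}$ and $\tau=x^\mu\boxtimes1$. If $2a<n$, then $V(\bar\mu)$ has the same $L$ and $\tau=x^\mu\boxtimes\det$.
\item For $\GL(n,\Qu)$ and any $\mu\in\widehat\Sp_{2n}$, the group $L\cap K$ is a maximal torus of $K$ and $\tau=x^\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $\theta$-stable parabolic is the stabilizer of an isotropic flag. Its Levi subgroup has real form $\prod_{i=1}^a\GL(k_i,\C)\times\GL(r,\mathbb F)$ with $\mathbb F=\R$ or $\Qu$. This is split modulo center only if all $k_i=1$ and, for $\mathbb F=\Qu$, also $r=0$. Let $x^\mu=\prod_{i\le a}x_i^{\mu_i}$ be the restriction of $\tau$ to the $a$ torus factors. In the real case the remaining factor of $\tau$ is $1$ or $\det$.

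The spaces $\uu\cap\kk$ and $\uu\cap\p$ both consist of the weights $x_ix_j^{\pm1}$ for $i<j\le a$ and the summands $x_i\otimes\C^r$, together with the weights $x_i^2$ for exactly one of them. The $x_i^2$ lie in $\p$ in the real case and in $\kk$ in the quaternionic case. By Theorem~\ref{thm:DV}(4), in the real case
\[
2\lambda=(\mu_1-1,\dots,\mu_a-1,0,\dots,0,1-\mu_a,\dots,1-\mu_1).
\]
So dominance gives $\mu_1\ge\dots\ge\mu_a\ge1$.

By Theorem~\ref{thm:DV}(1) and the Borel--Weil theorem, $F_0V$ is the irreducible $K$-module whose $\uu\cap\kk$-invariants are $\tau$, and it is the lowest $K$-type. In the real case it is $\pi^\mu$ or $\pi^\mu\otimes\det$. In the quaternionic case its existence forces $\mu$ to be a partition, and it is $\pi^\mu$. Since every $K$-type is a lowest $K$-type, the lemma follows.
\end{proof}

Unitary principal series of these groups are irreducible \cite{Vo1}. Comparing lowest $K$-types, we get $I(\delta)=V(\mu)$, where $\mu$ is the decreasing rearrangement of $\delta$. Here $\delta\in\{0,1\}^n$ for $\GL(n,\R)$ and $\delta\in\Z_{\ge0}^n$ for $\GL(n,\Qu)$.

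\section{Koornwinder polynomials}\label{sec:koorn}

\subsection{Definitions}
Let $W_m$ be the group of signed permutations of $x_1,\dots,x_m$, and let $\mo_\eta$ be the orbit sum of $x^\eta$. Order partitions by putting $\zeta\le\eta$ if $\zeta_1+\dots+\zeta_k\le\eta_1+\dots+\eta_k$ for all $k$. For $0\le q,t<1$ and $\bt\in(-1,1)^4$ consider the density on the compact torus
\[
\Delta(x;q,t;\bt)=\prod_i\frac{(x_i^{\pm2};q)_\infty}{\prod_{r=1}^4(t_rx_i^{\pm1};q)_\infty}\prod_{i<j}\frac{(x_i^{\pm1}x_j^{\pm1};q)_\infty}{(tx_i^{\pm1}x_j^{\pm1};q)_\infty}.
\]
Here $(z;q)_\infty=\prod_{j\ge0}(1-zq^j)$, and each $\pm$ indicates a product over both signs. The Koornwinder polynomial $\Ko_\eta(x;q,t;\bt)$ is the element of $\mo_\eta+\operatorname{span}\{\mo_\zeta:\zeta<\eta\}$ orthogonal to all $\mo_\zeta$ with $\zeta<\eta$ \cite{Koo}. We also allow $t_r=1$ for one $r$ and $t_r=-1$ for another. The density stays bounded as these values are approached. So the Gram matrices, and with them the polynomials, are continuous on this larger parameter set.

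\begin{thm}[{\cite[Theorem 2.1]{Mi}}]\label{thm:mimachi}
With $\hat\eta=(m-\eta'_N,\dots,m-\eta'_1)$,
\[
\prod_{i=1}^m\prod_{j=1}^N(x_i+x_i^{-1}+y_j+y_j^{-1})=\sum_{\eta\subset(N^m)}\Ko_\eta(x;q,t;\bt)\,\Ko_{\hat\eta}(y;t,q;-\bt).
\]
\end{thm}

We have replaced $y$ by $-y$ in Mimachi's identity and used $\Ko_\eta(-y;t,q;\bt)=(-1)^{|\eta|}\Ko_\eta(y;t,q;-\bt)$. The identity holds on our whole parameter set by continuity.

From now on fix $0<q<1$. We attach data $(m,E,\bt)$ to each component of $K$. For $\Sp_{2n}$ take $m=n$, $E=\varnothing$ and $\bt=0$. An element of the component $\Or_n^\epsilon$ of determinant $\epsilon$ has eigenvalues $x_1^{\pm1},\dots,x_m^{\pm1}$ together with a fixed set $E\subset\{1,-1\}$. Namely, $E=\{\epsilon\}$ if $n$ is odd, while $E=\varnothing$ or $\{1,-1\}$ if $n$ is even and $\epsilon=+$ or $-$. In all cases $2m+|E|=n$. Put
\[
\bt=(q^{1/2},-q^{1/2},t_3,t_4),\qquad
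t_3=\begin{cases}q&1\in E,\\1&1\notin E,\end{cases}\qquad
t_4=\begin{cases}-q&-1\in E,\\-1&-1\notin E.\end{cases}
\]
Since $(z^2;q)_\infty=(\pm z;q)_\infty(\pm q^{1/2}z;q)_\infty$, these parameters satisfy
\begin{equation}\label{eq:params}
\frac{1-z^2}{\prod_r(1-t_rz)}=\frac1{1-qz^2}\prod_{e\in E}\frac{1-ez}{1-qez},\qquad
\frac{(z^2;q)_\infty}{\prod_r(-t_rz;q)_\infty}=\prod_{e\in E}(1+ez).
\end{equation}

\subsection{A dual basis}
For any of these data, put
\[
\psi_i(x)=\frac{1-x_i^2}{\prod_r(1-t_rx_i)}\prod_{j=i+1}^m\frac{(1-x_ix_j)(1-x_i/x_j)}{(1-qx_ix_j)(1-qx_i/x_j)},\qquad
\Delta_{>a}=\prod_{i>a}\psi_i(x)\psi_i(x^{-1}).
\]
Thus $\Delta_{>0}=\Delta(x;0,q;\bt)$. Let $\mu$ be a partition with at most $m$ parts. Take $a=\ell(\mu)$ in the orthogonal cases and $a=m$ in the symplectic case. Define
\[
\Phi_\mu(F)=\int F\,x^\mu\,\psi_1\cdots\psi_a\,\Delta_{>a}\,dx\Big/\int\Delta_{>a}\,dx .
\]
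The next lemma is the usual Hall--Littlewood orthogonality argument; compare \cite{Ve}.

\begin{lemma}\label{lem:dual}
$\Phi_\mu(\Ko_\eta(x;0,q;\bt))$ equals $1$ if $\eta=\mu$, and $0$ otherwise.
\end{lemma}

\begin{proof}
On the torus, $\psi_1\cdots\psi_a$ is an absolutely convergent power series, with constant term $1$, in the monomials $x_i$ and $x_ix_j^{\pm1}$ with $i\le a$ and $i<j$. The exponent of each of these monomials has nonnegative partial sums, and its $i$th partial sum is positive. The factor $\Delta_{>a}$ does not involve $x_1,\dots,x_a$. Hence $\Phi_\mu(x^{-\alpha})\ne0$ forces $\alpha_1+\dots+\alpha_k\ge\mu_1+\dots+\mu_k$ for all $k\le a$. It follows that $\Phi_\mu(\mo_\eta)=0$ unless $\eta\ge\mu$. In $\mo_\mu$ only the monomial $x^{-\mu}$ contributes, and it contributes $1$. This proves the lemma except when $\eta>\mu$.

For that case put
\[
U=\sum_{w\in W_m}w\left(\frac{x^\mu}{(\psi_1\cdots\psi_a)(x^{-1})}\right).
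\]
For $W_m$-invariant $F$, the number $\Phi_\mu(F)$ is a constant multiple of $\int FU\Delta_{>0}\,dx$. The denominator of the symmetrized expression divides the Weyl denominator of type $C_m$, so $U$ is an invariant Laurent polynomial. It is enough to show that $U\in\operatorname{span}\{\mo_\zeta:\zeta\le\mu\}$, since $\Ko_\eta$ is orthogonal to this span.

Fix $k$. Replace $x_1,\dots,x_k$ by $sx_1,\dots,sx_k$ at a generic point, and let $s\to\infty$. In each term of $U$, the factors $(1-qu)/(1-u)$, with $u$ a monomial, stay bounded. The remaining factors are
\[
u^{\mu_i}\prod_r(1-t_r/u)\big/(1-u^{-2}),\qquad i\le a,
\]
where $u=x_j^{\pm1}$ and $j$ is different for different $i$. Such a factor is bounded if $j>k$. If $j\le k$ it is $O(s^{\mu_i})$. This is clear for $u=x_j$. For $u=x_j^{-1}$ the factor is $O(s^{2-\mu_i})$ in the orthogonal cases, where $\mu_i\ge1$, and $O(s^{-2-\mu_i})$ in the symplectic case. Thus $U$ has degree at most $\mu_1+\dots+\mu_k$ in $s$ for every $k$, as required.
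\end{proof}

\subsection{Macdonald polynomials of types $C$ and $D$}
For a root system of type $C_N$ or $D_N$, let $P_\lambda(y)$ be the Macdonald polynomial at $t=0$. These polynomials are Weyl group invariant, unitriangular with respect to orbit sums, and pairwise orthogonal for the density $\prod_\alpha(y^\alpha;q)_\infty$, where $\alpha$ runs over all roots. In type $C_N$ this says that $P_\lambda=\Ko_\lambda(y;q,0;0)$.

In type $D_N$ let $\iota$ change the sign of the last coordinate. Consider dominant $\lambda\in(\frac n2+\Z)^N$. If $\lambda_N>0$, put $P^\pm_\lambda=P_\lambda\pm P_{\iota\lambda}$. If $\lambda_N=0$, put $P^+_\lambda=P_\lambda$. Finally let
\[
\phi_E(y)=\prod_{j=1}^N\prod_{e\in E}(y_j^{1/2}+ey_j^{-1/2}).
\]
The following relation is of a known kind \cite{vD}. We include the proof.

\begin{lemma}\label{lem:typeD}
For the data of $\Or_n^\epsilon$ and every partition $\zeta$ with at most $N$ parts,
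\[
\phi_E(y)\,\Ko_\zeta(y;q,0;-\bt)=P^\epsilon_\lambda(y),\qquad\text{where }\lambda=\zeta+\tfrac{|E|}2(1,\dots,1).
\]
\end{lemma}

\begin{proof}
The polynomial $P^\epsilon_\lambda$ is symmetric, has exponents in $(\frac n2+\Z)^N$, and is multiplied by $\epsilon$ when any $y_j$ is inverted. Hence $Q_\zeta=P^\epsilon_\lambda/\phi_E$ is a $W_N$-invariant Laurent polynomial. The exponents of $P_\lambda^\epsilon$ lie in the convex hull of $W_N\lambda$, and its lexicographically leading term is $y^\lambda$. Comparing total degrees in $y_1,\dots,y_k$ for each $k$ shows that $Q_\zeta\in\mo_\zeta+\operatorname{span}\{\mo_\xi:\xi<\zeta\}$. The $Q_\zeta$ are pairwise orthogonal for the density $|\phi_E|^2\prod_\alpha(y^\alpha;q)_\infty$. By \eqref{eq:params}, this density is $\Delta(y;q,0;-\bt)$. So the $Q_\zeta$ are the Koornwinder polynomials.
\end{proof}

\section{Graded multiplicities in tempered representations}\label{sec:tempered}

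In this section either $G_\R=\GL(n,\R)$, $K=\Or_n$ and $k=n$, or $G_\R=\GL(n,\Qu)$, $K=\Sp_{2n}$ and $k=2n$. Fix $N\ge4$. We work in type $D_N$ in the first case and $C_N$ in the second. For $\nu\in\widehat K$ with $\nu_1\le N$, the weight
\[
\tilde\nu=\big(\tfrac k2-\nu'_N,\dots,\tfrac k2-\nu'_1\big)
\]
is dominant. Let $B^{r,1}$ be the column Kirillov--Reshetikhin crystals of type $D_N^{(1)}$ or $C_N^{(1)}$, with $B^{0,1}$ a single point. Their tensor products are taken in Kashiwara's convention. Define
\[
B(\mu)=\begin{cases}
B^{N-\mu_1,1}\otimes\dots\otimes B^{N-\mu_{\ell(\mu)},1}\otimes(B^{N,1})^{\otimes(n-\mu_1'-\mu_2')}&\text{for }\Or_n,\\[2pt]
B^{N-\mu_1,1}\otimes\dots\otimes B^{N-\mu_n,1}&\text{for }\Sp_{2n}.
\end{cases}
\]
The number of factors $B^{r,1}$ is the $r$th Dynkin label of $\tilde\mu$.

The energy $\en$ is constant on classical components. We normalize it to be nonnegative and to vanish on the component of highest weight $\tilde\mu$. Lenart, Naito, Sagaki, Schilling and Shimozono \cite{LNSSS} proved that, for any order of the factors,
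\begin{equation}\label{eq:PX}
P_{\tilde\mu}(y)=\sum_{b\in B(\mu)}q^{\en(b)}y^{\wt(b)}.
\end{equation}
They also give an explicit formula for $\en$ in terms of the quantum Bruhat graph. When every factor is classically irreducible, the energy is \cite{NS}
\begin{equation}\label{eq:energy}
\en=\sum_{i<j}H_i\circ R_{i+1}\circ\dots\circ R_{j-1}.
\end{equation}
Here $R_i$ is the combinatorial $R$-matrix on the factors $i$ and $i+1$, and $H_i$ is the energy of these two factors.

\begin{thm}\label{thm:tempered}
Let $\mu,\nu\in\widehat K$ and $N\ge\max(4,\mu_1,\nu_1)$. Then $h^{\nu,\mu}(q)$ is the coefficient of the irreducible character $\chi^{\tilde\nu}$ in $P_{\tilde\mu}$. Consequently
\[
h^{\nu,\mu}(q)=\sum_bq^{\en(b)},
\]
summed over the classical highest-weight elements $b\in B(\mu)$ of weight $\tilde\nu$.
\end{thm}

A dominant weight $\lambda$ of $D_N$ has the form $\tilde\mu$ whenever $n/2-\lambda_1\in\Z_{\ge0}$. So every one-dimensional sum of column crystals of type $D_N^{(1)}$ occurs in the theorem.

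For a tableau $T$ with entries in $\{1,\dots,2n\}$ and at most $N$ columns, put $b(T)=C_1\otimes\dots\otimes C_n$. Here $C_i$ is the column on the alphabet $1<\dots<N<\bar N<\dots<\bar1$ given, with $1\le c\le N$, by
\[
C_i=\{N+1-c: 2i-1\notin\text{column }c\text{ of }T\}\cup\{\overline{N+1-c}: 2i\in\text{column }c\text{ of }T\}.
\]
This is a standard form of combinatorial Howe duality; compare \cite{Le,GL}.

\begin{thm}\label{thm:principal}
For every $\nu\in\widehat K$ and every $\delta\in\widehat M$,
\[
\mult_q(\pi^\nu,\gr I(\delta))=\sum_{T\in(\cT_K^\nu)_\delta}q^{D(T)},
\]
where
\begin{enumerate}
\item for $\GL(n,\R)$, $\displaystyle D(T)=\sum_{1\le i<j\le n}\Big\lfloor\tfrac12\beta_i(s_{i+1}\cdots s_{j-1}T)\Big\rfloor$;
\item for $\GL(n,\Qu)$, $D(T)=\en(b(T))$, for any fixed $N\ge\max(4,\nu_1,\delta_1,\dots,\delta_n)$.
\end{enumerate}
\end{thm}

If $\delta=0$ in (1), then every $\beta_i(T)$ is even and every $s_i$ fixes $T$. So $D(T)=\frac12\sum_i(n-i)\beta_i(T)$, which is the statistic in row 1 of Theorem~\ref{thm:classical}.

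\subsection{Examples}
\begin{example}
Take $\GL(4,\R)$, $\nu=(3,1)$ and $\delta=(0,0,1,1)$. Then $s_3$ fixes every $T\in(\cT^\nu_{\Or_4})_\delta$, so
\[
D(T)=\lfloor\beta_1(T)/2\rfloor+2\lfloor\beta_2(T)/2\rfloor+\lfloor\beta_3(T)/2\rfloor+2\lfloor\beta_1(s_2T)/2\rfloor .
\]
There are four tableaux.
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|cccc}
$T$&\ytableaushort{344,4}&\ytableaushort{333,4}&\ytableaushort{224,3}&\ytableaushort{223,4}\\[5pt]\hline
$(\beta_1,\beta_2,\beta_3)$&$(0,1,2)$&$(0,3,0)$&$(2,1,2)$&$(2,1,0)$\\
$\beta_1(s_2T)$&1&1&1&3\\
$D(T)$&1&2&2&3
\end{tabular}
\end{center}
The graded multiplicity is $q+2q^2+q^3$. Direct evaluation of \eqref{eq:blattner} with $\mu=(1,1)$ gives the same answer.
\end{example}

\begin{example}
Frohmader's formula for $d(T)$ cannot be used unchanged, even after a shift depending on $\delta$. Take $n=3$ and $\delta=(0,1,0)$. For the shapes $(1)$ and $(2,1)$ the only tableaux are $\ytableaushort{2}$ and $\ytableaushort{23,3}$. His formula gives $3/2$ for both, while $D$ takes the values $0$ and $1$.
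\end{example}

\subsection{Proof of Theorem~\ref{thm:tempered}}
It suffices to work with a fixed $0<q<1$. Skew Howe duality for $(\Or_n,\mathfrak{so}_{2N})$ and $(\Sp_{2n},\mathfrak{sp}_{2N})$ \cite[Section 3.8]{Ho} gives, for all $g\in K$,
\[
\Omega(g,y):=\prod_{j=1}^N\det(y_j^{1/2}+y_j^{-1/2}g)=\sum_{\nu\in\widehat K,\ \nu_1\le N}\chi^\nu(g)\chi^{\tilde\nu}(y).
\]
Let $Z_\mu(y)=\sum_{\nu_1\le N}h^{\nu,\mu}(q)\chi^{\tilde\nu}(y)$. We must show that $Z_\mu=P_{\tilde\mu}$. The characters $\chi^\nu$ are real on the compact form of $K$. So $Z_\mu$ is the integral \eqref{eq:blattner} with $\overline{\chi^\nu(g)}$ replaced by $\Omega(g,y)$.

On a component of $K$ with data $(m,E,\bt)$ we have $\Omega=\phi_E(y)\prod_{i,j}(x_i+x_i^{-1}+y_j+y_j^{-1})$. Apply Theorem~\ref{thm:mimachi} with $(0,q)$ in place of $(q,t)$, and then Lemma~\ref{lem:typeD}. Since $m+|E|/2=k/2$, we obtain
\begin{equation}\label{eq:kernel}
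\Omega=\sum_{\eta\subset(N^m)}\Ko_\eta(x;0,q;\bt)\,P^\epsilon_{\tilde\eta}(y)\quad\text{on }\Or_n^\epsilon .
\end{equation}
The same formula holds on $\Sp_{2n}$ with $P_{\tilde\eta}$ in place of $P^\epsilon_{\tilde\eta}$.

For $\Sp_{2n}$, Lemma~\ref{lem:data} shows that the quotient of determinants in \eqref{eq:blattner} is $\psi_1\cdots\psi_n$ and that $\Nt^L$ is a point. Thus $Z_\mu=\Phi_\mu(\Omega)$, which is $P_{\tilde\mu}$ by Lemma~\ref{lem:dual}.

For $\Or_n$, let $\ell(\mu)=a\le n/2$ and $r=n-2a$. By the description of $\uu$ in Lemma~\ref{lem:data} and by \eqref{eq:params}, the quotient of determinants on each component of $L\cap K$ is $\psi_1\cdots\psi_a$. If $r=0$, then $L\cap K$ is a torus in $\Or_n^+$ and $\tilde\mu_N=0$. So $Z_\mu=\Phi_\mu(\Omega)=P^+_{\tilde\mu}=P_{\tilde\mu}$.

Suppose $r>0$. The component $\SO_2^a\times\Or_r^\epsilon$ lies in $\Or_n^\epsilon$, and $\Or_r^\epsilon$ has the same set $E$ as $\Or_n^\epsilon$. Consider the measure $\ch_q\C[\Nt^L](g)\,dg$ on $\Or_r$. By Theorem~\ref{thm:KR} it is a constant multiple of $\det(1-qg\mid S^2\C^r)^{-1}dg$. On $\Or_r^\epsilon$, Weyl's integration formula gives the Haar density, and the eigenvalues on $S^2\C^r$ give the determinant. Up to constants they are
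\[
\prod_{i<j}(1-x_i^{\pm1}x_j^{\pm1})\prod_{i}\prod_{e\in E}(1-ex_i^{\pm1})\quad\text{and}\quad
\prod_{i<j}(1-qx_i^{\pm1}x_j^{\pm1})\prod_i(1-qx_i^{\pm2})\prod_{e\in E}(1-qex_i^{\pm1}),
\]
with $a<i,j\le m$. By \eqref{eq:params}, their quotient is $\Delta_{>a}$. Moreover $\C[\Nt^L]\cong\Ind_{\Or_1^r}^{\Or_r}1$ contains the trivial representation once, in degree $0$, and does not contain $\det$. So each of the two components has mass $\frac12$.

The integral over the component $\epsilon$ is therefore $\frac12\Phi_\mu(\Omega)$, multiplied by $\epsilon$ when $\tau$ contains the factor $\det$. By \eqref{eq:kernel} and Lemma~\ref{lem:dual}, $\Phi_\mu(\Omega)=P^\epsilon_{\tilde\mu}$. Since $\tilde\mu_N=r/2>0$, we get
\[
Z_\mu=\tfrac12(P^+_{\tilde\mu}+P^-_{\tilde\mu})=P_{\tilde\mu},\qquad
Z_{\bar\mu}=\tfrac12(P^+_{\tilde\mu}-P^-_{\tilde\mu})=P_{\iota\tilde\mu}.
\]
The weight attached to $\bar\mu$ is $\iota\tilde\mu$, so the first claim holds for all of $\widehat\Or_n$. The second claim follows from \eqref{eq:PX}. \qed

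\subsection{Proof of Theorem~\ref{thm:principal} for $\GL(n,\R)$}
Take $N\ge\max(4,\nu_1)$. By Section~\ref{sec:GLdata} and Theorem~\ref{thm:tempered}, we must sum $q^{\en}$ over the highest-weight elements of weight $\tilde\nu$ in $B^{N-\delta_1,1}\otimes\dots\otimes B^{N-\delta_n,1}$.

Identify the spin crystal $\mathcal S=B^{N,1}\sqcup B^{N-1,1}$ with the set of subsets $A\subset\{1,\dots,N\}$. The coordinate $N+1-c$ of $\wt(A)$ is $-\frac12$ if $c\in A$, and $\frac12$ otherwise. The even subsets form $B^{N,1}$. For $c<N$ the operator $\tilde f_{N-c}$ replaces $c$ by $c+1$, and $\tilde f_N$ adjoins $\{1,2\}$, whenever this is possible.

Spin crystals are minuscule. So $A_1\otimes\dots\otimes A_n$ is a highest-weight element exactly when every partial sum $\wt(A_1)+\dots+\wt(A_i)$ is dominant. Put $n_c(i)=\#\{j\le i:c\in A_j\}$. Dominance says that
\[
n_1(i)\ge n_2(i)\ge\cdots\qquad\text{and}\qquad n_1(i)+n_2(i)\le i.
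\]
Equivalently, the sets $\{j:c\in A_j\}$ are the columns of an $\Or_n$-tableau $T$. The element has weight $\tilde\nu$ when $T$ has shape $\nu$, and $|A_i|=w_i(T)$. The highest-weight elements in question therefore correspond to $(\cT^\nu_{\Or_n})_\delta$.

To $b=A\otimes A'\in\mathcal S\otimes\mathcal S$ attach a word as follows. For $c=1,\dots,N$ in turn, write $+$ if $c\in A'$ and then $-$ if $c\in A$. The signature rule defines $\varepsilon,\varphi,e,f$, and hence $\beta$ and $s$, on $\mathcal S\otimes\mathcal S$. On the factors $A_i\otimes A_{i+1}$ of a tableau these are $\beta_i$ and $s_i$. By \eqref{eq:energy}, the next lemma completes the proof.

\begin{lemma}
For $b\in\mathcal S\otimes\mathcal S$ we have $H(b)=\lfloor\beta(b)/2\rfloor$ and $R(b)=s(b)$.
\end{lemma}

\begin{proof}
We use the crystal form of skew $(\GL_2,\GL_N)$ duality \cite{vL}. It says that $e$ and $f$ commute with $\tilde f_1,\dots,\tilde f_{N-1}$, and that the resulting bicrystal is a multiplicity-free sum $\bigsqcup_\kappa\mathcal B^\kappa_{\GL_2}\times\mathcal B^{\kappa'}_{\GL_N}$. In particular $\tilde f_1,\dots,\tilde f_{N-1}$ preserve $\beta$.

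The operator $\tilde f_N$ changes only $(A\cap\{1,2\},A'\cap\{1,2\})$. With $x=\{1\}$ or $\{2\}$ and $o=\{1,2\}$, its arrows are
\[
(\varnothing,\varnothing)\to(o,\varnothing)\to(o,o),\qquad(\varnothing,x)\to(o,x),\qquad(x,\varnothing)\to(x,o).
\]
The reduced words coming from $c=1,2$ are, correspondingly,
\[
\varnothing\ \to\ {--}\ \to\ \varnothing,\qquad {+}\ \to\ {-},\qquad {-}\ \to\ {+}.
\]
Suppose that the rest of the word reduces to $-^u+^v$. Then $\beta=v+(u\bmod2)$ for the prefixes $\varnothing$ and $--$, and $\beta=v+((u+1)\bmod2)$ for the prefixes $+$ and $-$. So $\tilde f_N$ preserves $\beta$, and $\beta$ is constant on classical components.

The highest-weight elements of $\mathcal S\otimes\mathcal S$ are the $\Or_2$-tableaux with at most $N$ columns. Those of shapes $\varnothing$ and $(1,1)$ have $\beta=0$. Those of shape $(j)$ are $2^j$ and $12^{j-1}$, and both have $\beta=j$. Thus $\beta(b)$ depends only on the highest weight of the component of $b$, and the four products $B^{r,1}\otimes B^{r',1}$ in $\mathcal S\otimes\mathcal S$ are multiplicity-free. For $n=2$, formula \eqref{eq:blattner} shows that the $K$-type $(j)$ occurs in $\gr I(\delta)$ in degree $\lfloor j/2\rfloor$ when $j\equiv\delta_1+\delta_2\bmod2$. Theorem~\ref{thm:tempered} for $n=2$ now gives $H=\lfloor\beta/2\rfloor$.

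We have $\beta(b)\equiv|A|+|A'|\bmod2$. If this is even, the two factors belong to the same crystal, so $R(b)=b=s(b)$. Suppose it is odd. Since $R$ is an isomorphism of classical crystals, it preserves $\beta$. It also preserves $\kappa$ and the position in $\mathcal B^{\kappa'}_{\GL_N}$, so $R(b)$ lies in the $\GL_2$-string of $b$. Exactly two elements of this string have the given odd value of $\beta$, namely $b$ and $s(b)$. Finally $R(b)\ne b$, because $R$ changes the parity of $|A|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:principal} for $\GL(n,\Qu)$}
By Theorem~\ref{thm:tempered}, it suffices to show that $T\mapsto b(T)$ is a bijection from $(\cT^\nu_{\Sp_{2n}})_\delta$ onto the highest-weight elements of weight $\tilde\nu$ in $B^{N-\delta_1,1}\otimes\dots\otimes B^{N-\delta_n,1}$.

As a classical crystal, $B^{r,1}$ consists of the Kashiwara--Nakashima columns of height $r$ \cite{KN}. These are the columns that contain, for each $z\le N$, at most $z$ letters from $\{1,\dots,z,\bar z,\dots,\bar1\}$. A tensor product of columns is a highest-weight element exactly when every initial segment of its word has dominant weight, each column being read in increasing order.

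The rule defining $b(T)$ is a bijection between arbitrary $N$-tuples $T$ of subsets of $\{1,\dots,2n\}$, viewed as columns, and arbitrary $n$-tuples of columns $C_i$. The height of $C_i$ is $N-w_{2i-1}(T)+w_{2i}(T)$. The Kashiwara--Nakashima condition on $C_i$ says that, for each $z$, the last $z$ columns of $T$ contain at least as many entries $2i-1$ as entries $2i$. This is the condition $\varepsilon_{2i-1}(T)=0$.

Let $n_c(j)$ be the number of entries $\le j$ in column $c$ of $T$. After the unbarred letters of $C_i$ have been read, coordinate $N+1-c$ of the weight is $i-n_c(2i-1)$. After the barred letters it is $i-n_c(2i)$. Between these stages, distinct coordinates are raised by $1$ from first to last, or lowered by $1$ from last to first. Dominance at these stages therefore implies dominance throughout. It holds at all of them exactly when every $n_c(j)$ is weakly decreasing in $c$ and $n_1(2i)\le i$ for all $i$. This says that $T$ is an $\Sp_{2n}$-tableau. The final weight is $\tilde\nu$ exactly when $T$ has shape $\nu$. \qed

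\end{document}
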